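# A short proof of strong normalization for Dualized Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eades, Stump and McCleeary introduced Dualized Type Theory (DTT), a term calculus for bi-intuitionistic logic. Their main theorem is that DTT is strongly normalizing. We prove this in about a page, for a larger reduction relation, using one untyped lemma, one fixed-point equation and one induction on typing. We also exhibit a gap in the original argument. Two independent sections give short proofs of the other principal results of their paper: Kripke completeness with axiom cuts only, and type preservation.

## 1. Introduction

We prove the following theorem of Eades, Stump and McCleeary [7]. The definitions are in Section 2.

**Theorem 1.** *If $G;\Gamma\vdash t:pA@n$ in DTT, then every reduction sequence from $t$ is finite.*

The proof covers open terms, all connectives and all reduction rules, applied anywhere in a term. It also applies to the more permissive classical typing of [7], and it does not need the priority that DTT imposes between its two $\nu$-rules.

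### Previous proofs

The only proof written for DTT that I know is the one in [7]. It defines three interpretations of each type. It proves by mutual induction that they are closed under reduction, and then proves four inclusions by another mutual induction. It ends with a soundness proof in thirteen cases, six of which contain a further induction on reduction lengths. The closure argument has a gap (Section 4).

DTT is closely related to the $\bar\lambda\mu\tilde\mu$-calculus of Curien and Herbelin [3]. There are two established methods for such calculi under non-deterministic reduction.

* **Symmetric candidates** are due to Barbanera and Berardi [1], and were adapted by Polonovski [11], Dougherty et al. [5], and Lengrand and Miquel [8]. These are the shortest earlier proofs I know. One builds sets of introduction forms for each connective and closes them under the control binder by a fixed point. One then shows that cuts between opposite candidates terminate, with arguments for the connectives and for the binder. Downen, Johnson-Freyd and Ariola [6] unify this method with biorthogonality.
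* **Arithmetical proofs** are due to David and Nour [4] and Battyányi and Nour [2]. They avoid fixed points. In exchange they need a postponement theorem for $\eta$ and a lengthy analysis of alternating substitutions.

### What is new

I use Tait's reducibility method and the fixed-point idea of [1], and I treat cuts as unordered, as in [8]. The simplification lies in the definition of reducibility.

Every contraction of a cut is viewed as one side *acting on* the other. Functions, pairs and the control binder then receive the same reducibility clause, equation (1) below. That clause is exactly the hypothesis of an untyped termination lemma. This removes most of the usual proof:

* No lemma that candidates are closed under reduction is needed.
* No property of the candidates is proved by induction on types.
* No orthogonality argument is needed for individual connectives.
* No $\eta$-postponement is needed.
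* There is just one induction on reductions, and it does not mention types.

A version of Lemma 2 without $\eta$ appears in [4], and equation (1) is close in spirit to the saturation operators of [6]. The only outside result used is the Knaster–Tarski theorem: a monotone map $F$ on a power set has a fixed point, namely $\bigcup\{X: X\subseteq F(X)\}$. Unlike the proofs in [2, 4], this one is not arithmetical.

Section 3 is the whole proof of Theorem 1. It does not depend on the later sections.

## 2. The system

A polarity $p$ is $+$ or $-$, and $\bar p$ is its opposite. With $\alpha$ ranging over atoms and $d\in\{1,2\}$, the types, terms and cuts are

$$
\begin{aligned}
A,B&::=\alpha\mid\langle p\rangle\mid A\wedge_pB\mid A\to_pB,\\
t,u,v&::=x\mid\mathbf{triv}\mid(t,u)\mid\mathbf{in}_d\,t\mid\lambda x.t\mid\langle t,u\rangle\mid\nu x.c,\\
c&::=t\bullet u.
\end{aligned}
$$

An *expression* is a term or a cut. Bound variables are renamed as necessary. A *signed type* is $T=pA$, and its opposite is $\bar T=\bar pA$.

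A graph $G$ is a finite list of edges $n\preccurlyeq_p m$ between nodes, where $n\preccurlyeq_-m$ is read as $m\preccurlyeq_+n$. Write $\le^G_+$ for the reflexive transitive closure of the edges and $\le^G_-$ for its converse. A context $\Gamma$ lists declarations $x:T@n$. In the typing rules, $G;\Gamma$ is omitted where it does not change.

| Rule | Premises | Conclusion |
|---|---|---|
| Ax | $(x:pA@n)\in\Gamma$ and $n\le^G_pm$ | $x:pA@m$ |
| Unit | none | $\mathbf{triv}:p\langle p\rangle@n$ |
| And | $t_1:pA_1@n$ and $t_2:pA_2@n$ | $(t_1,t_2):p(A_1\wedge_pA_2)@n$ |
| AndBar | $u:\bar pA_d@n$ | $\mathbf{in}_d\,u:\bar p(A_1\wedge_pA_2)@n$ |
| Imp | $G,n\preccurlyeq_pm;\ \Gamma,x:pA@m\vdash s:pB@m$, with $m$ not in $G,\Gamma$ | $\lambda x.s:p(A\to_pB)@n$ |
| ImpBar | $n\le^G_pm$, $\ u:pA@m$ and $v:\bar pB@m$ | $\langle u,v\rangle:\bar p(A\to_pB)@n$ |
| Cut | $t_1:+B@m$ and $t_2:-B@m$, both in context $\Gamma,x:\bar T@n$ | $\nu x.t_1\bullet t_2:T@n$ |

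The following reductions may be applied anywhere in an expression:

$$
\begin{array}{ll}
(\nu x.c)\bullet u\to c[u/x], & u\bullet(\nu x.c)\to c[u/x]\quad(\dagger),\\
(\lambda x.s)\bullet\langle u,v\rangle\to s[u/x]\bullet v,\qquad & \langle u,v\rangle\bullet(\lambda x.s)\to v\bullet s[u/x],\\
(t_1,t_2)\bullet\mathbf{in}_d\,u\to t_d\bullet u, & \mathbf{in}_d\,u\bullet(t_1,t_2)\to u\bullet t_d,
\end{array}
$$

$$
(\eta)\qquad \nu x.t\bullet x\to t\quad\text{if $x$ is not free in $t$.}
$$

The side condition $(\dagger)$ is that $u$ does not begin with $\nu$. These are the rules of [7], where each cut is displayed under its enclosing binder and $\eta$ is called RRet.

## 3. Proof of Theorem 1

In this section, identify $t\bullet u$ with $u\bullet t$ and drop $(\dagger)$. Every DTT step is still a step, so it suffices to prove termination of this larger relation. Erase all graphs and nodes from the typing rules, since they play no role.

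Define a partial operation $t\triangleright u$, read "$t$ acts on $u$", by

$$
(\nu x.c)\triangleright u=c[u/x],\qquad
(\lambda x.s)\triangleright\langle u,v\rangle=s[u/x]\bullet v,\qquad
(t_1,t_2)\triangleright\mathbf{in}_d\,u=t_d\bullet u .
$$

The root reducts of $t\bullet u$ are $t\triangleright u$ and $u\triangleright t$, whenever these are defined.

Let SN be the set of expressions, typed or not, that have no infinite reduction sequence. We use two elementary facts.

**(F1)** If $e\to e'$, then $e[u/x]\to e'[u/x]$. If $u\to u'$, then $e[u/x]\to^*e[u'/x]$. Both follow directly from the rules, now that $(\dagger)$ is gone.

**(F2)** A *term* is in SN if its immediate subexpressions are. Indeed, the only root step of a term is $\eta$, and if $c\in\mathrm{SN}$ reduces to $t\bullet x$, then $t\in\mathrm{SN}$.

**Lemma 2.** *Let $t,u\in\mathrm{SN}$. If each of $t\triangleright u$ and $u\triangleright t$ is undefined or in SN, then $t\bullet u\in\mathrm{SN}$.*

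*Proof.* Use well-founded induction on the pair $t,u$, ordered by reduction of either component. We show that every one-step reduct of $t\bullet u$ is in SN. The root reducts are in SN by hypothesis. By symmetry, it remains to consider $t'\bullet u$ with $t\to t'$.

If this step is $\eta$ at the root of $t$, then $t=\nu x.t'\bullet x$, so $t'\bullet u=t\triangleright u\in\mathrm{SN}$.

Otherwise the step takes place below the outermost constructor of $t$. The same actions are then defined for $t',u$ as for $t,u$. By (F1), those that are defined satisfy $t\triangleright u\to^*t'\triangleright u$ and $u\triangleright t\to^*u\triangleright t'$. So the induction hypothesis applies to $t',u$. ∎

### Reducibility

For a set $Y$ of terms, let

$$
Y^\circ=\{t:\ t\triangleright u\in\mathrm{SN}\text{ for every }u\in Y\text{ for which it is defined}\}.
$$

We define sets of terms $R(+A)$ and $R(-A)$ by recursion on $A$. For $T=\pm A$, let $D(T)$ be the set of terms $t\in\mathrm{SN}$ satisfying both conditions below:

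* if $T=\bar p(A_1\wedge_pA_2)$ and $t=\mathbf{in}_d\,u$, then $u\in R(\bar pA_d)$;
* if $T=\bar p(A_1\to_pA_2)$ and $t=\langle u,v\rangle$, then $u\in R(pA_1)$ and $v\in R(\bar pA_2)$.

These conditions mention only smaller types. Now choose $R(\pm A)$ so that

$$
\boxed{\,R(T)=D(T)\cap R(\bar T)^\circ\,}\qquad\text{for }T=+A\text{ and }T=-A. \tag{1}
$$

This is possible because $Y\mapsto Y^\circ$ reverses inclusions. The map $X\mapsto D(+A)\cap(D(-A)\cap X^\circ)^\circ$ is therefore monotone and has a fixed point $X$. Take $R(+A)=X$ and $R(-A)=D(-A)\cap X^\circ$.

By (1), $R(T)\subseteq\mathrm{SN}$. Every variable lies in $R(T)$, since a variable acts on nothing. Finally, (1) supplies the hypotheses of Lemma 2, so

$$
t\in R(T)\ \text{ and }\ u\in R(\bar T)\quad\Longrightarrow\quad t\bullet u\in\mathrm{SN}. \tag{2}
$$

**Lemma 3.** *Suppose $\Gamma\vdash t:T$, and let $\sigma$ be a substitution with $y\sigma\in R(U)$ for every $y:U$ in $\Gamma$. Then $t\sigma\in R(T)$.*

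*Proof.* Use induction on the typing derivation, with bound variables fresh for $\sigma$.

*Ax.* This is the hypothesis on $\sigma$.

*Unit, AndBar, ImpBar.* The induction hypothesis and (F2) give $t\sigma\in D(T)$. This term acts on nothing, so it lies in $R(T)$.

In the other three cases, $t\sigma$ is neither an injection nor of the form $\langle u,v\rangle$. By (1), we need only show that $t\sigma\in\mathrm{SN}$ and $t\sigma\in R(\bar T)^\circ$.

*And*, with $t=(t_1,t_2)$. By induction, $t_d\sigma\in R(pA_d)$ for both $d$, so $t\sigma\in\mathrm{SN}$ by (F2). If $\mathbf{in}_d\,u\in R(\bar T)$, then $u\in R(\bar pA_d)$. Hence $t\sigma\triangleright\mathbf{in}_d\,u=t_d\sigma\bullet u$ is in SN by (2).

*Imp*, with $t=\lambda x.s$. By induction, $s\sigma[u/x]\in R(pB)$ for every $u\in R(pA)$. Taking $u=x$ gives $t\sigma\in\mathrm{SN}$ by (F2). If $\langle u,v\rangle\in R(\bar T)$, then $u\in R(pA)$ and $v\in R(\bar pB)$. Hence $t\sigma\triangleright\langle u,v\rangle=s\sigma[u/x]\bullet v$ is in SN by (2).

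*Cut*, with $t=\nu x.c$. For $u\in R(\bar T)$, the induction hypothesis puts the two sides of $c\sigma[u/x]$ in $R(+B)$ and $R(-B)$. Hence $t\sigma\triangleright u=c\sigma[u/x]$ is in SN by (2). Taking $u=x$ gives $t\sigma\in\mathrm{SN}$ by (F2). ∎

Apply Lemma 3 with the identity substitution. Every typed term lies in some $R(T)\subseteq\mathrm{SN}$, which proves Theorem 1. ∎

## 4. The gap in the original argument

The proof in [7] relies on the priority $(\dagger)$ and uses no fixed point. However, $(\dagger)$ is not stable under substitution, and it does not make DTT confluent.

Let $A=\langle+\rangle\wedge_-\langle+\rangle$, $a=\mathbf{in}_1\mathbf{triv}$ and $b=\mathbf{in}_2\mathbf{triv}$. Put

$$
e=\nu k.\,x\bullet(\nu y.\,a\bullet k),\qquad
u=\nu w.\,b\bullet z,\qquad
M=\nu z.\,(\lambda x.e)\bullet\langle u,z\rangle .
$$

The closed term $M$ has DTT type $+A@n$: give $x,y$ the signed type $+A$, and give $k,w,z$ the signed type $-A$. All reductions below use the original rules.

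Since $x$ satisfies $(\dagger)$, we have $e\to\nu k.a\bullet k$. But the only reduct of $e[u/x]$ is the normal term $\nu k.b\bullet z$. Thus $e\to e'$ does not imply $e[u/x]\to^*e'[u/x]$. The proof of the lemma "Step interpretations" in [7] uses this implication in its function case.

Moreover,

$$
\begin{aligned}
M&\to^*\nu z.(\lambda x.a)\bullet\langle u,z\rangle\to\nu z.a\bullet z\to a,\\
M&\to\nu z.e[u/x]\bullet z\to\nu z.(\nu k.b\bullet z)\bullet z\to\nu z.b\bullet z\to b .
\end{aligned}
$$

So the additional confluence claim in [7] is false for the rules as printed. This is why the relevant earlier proofs are those for non-deterministic calculi.

## 5. Soundness and completeness

Erasing terms from the typing rules gives the logic DIL. For a labelled formula $h=pA@n$, put $\bar h=\bar pA@n$. The two *axiom cut* rules of [7] together say:

$$
\text{from }\ G;\Gamma,h\vdash\bar k\ \text{ with }k\in(\Gamma,h),\quad\text{infer }\ G;\Gamma\vdash\bar h. \tag{3}
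$$

This is Cut with one premise supplied by Ax.

A Kripke model is a preorder $(W,\le)$ with an upward closed set $V(\alpha)$ for each atom. Write $\le_+$ for $\le$ and $\le_-$ for its converse. Exactly one of $w\models+A$ and $w\models-A$ holds, as determined by these clauses:

* $w\models+\alpha$ iff $w\in V(\alpha)$;
* $w\models p\langle p\rangle$ always;
* $w\models p(A\wedge_pB)$ iff $w\models pA$ and $w\models pB$;
* $w\models p(A\to_pB)$ iff $w'\models pA$ implies $w'\models pB$ whenever $w\le_pw'$.

A map $N$ from nodes to worlds satisfies $n\preccurlyeq_pm$ if $N(n)\le_pN(m)$, and satisfies $T@n$ if $N(n)\models T$. The sequent $G;\Gamma\vdash g$ is *valid* if, in every model, every map satisfying $G$ and $\Gamma$ satisfies $g$.

**Theorem 4** ([7]). *Every derivable sequent of DIL is valid. Every valid sequent is derivable with (3) in place of Cut.*

In [7], completeness is obtained by translation from Pinto and Uustalu's calculus L, using a series of admissibility lemmas and the completeness theorem for L [10]. I instead apply the standard Hintikka–Schütte saturation method directly; see Negri [9] for its use in labelled calculi. Rule (3) is precisely what saturation needs, so no structural lemma is required, not even weakening.

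*Proof of soundness.* Induction on formulas shows that $w\models pA$ and $w\le_pw'$ imply $w'\models pA$. This validates Ax. Unit, And, AndBar and ImpBar follow from the clauses above. For Imp, reassign $m$ to an arbitrary $w'$ with $N(n)\le_pw'$; this does not affect $G$ or $\Gamma$. For Cut, failure of the conclusion would make $B$ both true and false at $N(m)$.

*Proof of completeness.* Let $\vdash$ now mean derivability with (3) in place of Cut. Call $(G;\Gamma)$ *consistent* if there is no $h\in\Gamma$ with $G;\Gamma\vdash\bar h$. Rule (3) says:

$$
\text{if }(G;\Gamma,h)\text{ is inconsistent, then }G;\Gamma\vdash\bar h. \tag{4}
$$

Suppose $(G;\Gamma)$ is consistent and $h\in\Gamma$. Each extension below can be made while preserving consistency. Otherwise, (4) would supply the premises of the rule in the last column, and that rule would derive $\bar h$.

| $h$ | Extension | Rule |
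|---|---|---|
| $p(A_1\wedge_pA_2)@n$ | add $pA_1@n$, then $pA_2@n$ | AndBar, at each addition |
| $\bar p(A_1\wedge_pA_2)@n$ | add a suitable one of $\bar pA_1@n$ and $\bar pA_2@n$ | And |
| $p(A\to_pB)@n$ | given $m$ with $n\le_p^Gm$, add a suitable one of $\bar pA@m$ and $pB@m$ | ImpBar |
| $\bar p(A\to_pB)@n$ | for a fresh node $l$, add $n\preccurlyeq_pl$, $pA@l$ and $\bar pB@l$ | Imp |

Suppose $G;\Gamma\nvdash g$. By (4), $(G;\Gamma,\bar g)$ is consistent. Take a countably infinite supply of nodes. Enumerate all pairs $(h,m)$, each infinitely often, where $h$ is a signed, labelled subformula of the sequent and $m$ is a node. Starting from $(G;\Gamma,\bar g)$, perform the extension for each pair in turn whenever it applies. This gives an increasing sequence of finite consistent pairs. Let $(G_\infty;\Gamma_\infty)$ be its union.

Take the nodes as worlds, ordered by reachability in $G_\infty$. Let $n\in V(\alpha)$ iff $+\alpha@m\in\Gamma_\infty$ for some $m\le n$. We show by induction on $A$ that

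$$
qA@n\in\Gamma_\infty\quad\Longrightarrow\quad n\models qA .
$$

For $+\alpha$ and $p\langle p\rangle$ this is immediate. If $-\alpha@n\in\Gamma_\infty$ and $n\in V(\alpha)$, then Ax makes some finite stage inconsistent. Similarly, Unit excludes $\bar p\langle p\rangle@n$. The four compound cases follow from the four rows of the table and the induction hypothesis. In the third row, every relation $n\le_pm$ holds from some finite stage onward, and $(h,m)$ is visited again after that stage.

The identity map therefore satisfies $G$, $\Gamma$ and $\bar g$. Hence $G;\Gamma\vdash g$ is not valid. ∎

## 6. Type preservation

We return to the ordered cuts and labelled typing of Section 2. A single lemma covers weakening, strengthening, monotonicity, and substitution for both nodes and variables.

**Lemma 5.** *Suppose $G;\Gamma\vdash t:pA@n$. Let $f$ be a map on nodes and $\sigma$ a substitution such that*

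1. *$f(k)\le_q^{G'}f(l)$ for every edge $k\preccurlyeq_ql$ of $G$;*
2. *$G';\Gamma'\vdash y\sigma:U@f(k)$ for every $y:U@k$ in $\Gamma$ with $y$ free in $t$.*

*Then $G';\Gamma'\vdash t\sigma:pA@n'$ whenever $f(n)\le_p^{G'}n'$.*

*Proof.* By condition 1, $f$ preserves reachability. The induction below uses two properties of the typings in condition 2:

* (W) They survive enlargement of $G'$ and $\Gamma'$.
* (M) A typing of polarity $q$ survives moving its node along $\le_q^{G'}$.

First run the induction for substitutions whose values are variables. For these, (W) and (M) are immediate from Ax. Taking $f$ and $\sigma$ to be identities then yields (W) and (M) for all terms. The same induction now works for arbitrary $\sigma$.

The induction is on the derivation. Ax follows from (M). Unit is immediate, and And and AndBar follow from the induction hypothesis.

For ImpBar, write the type as $\bar q(A_1\to_qA_2)$, with witness $n\le_q^Gm$. Then $n'\le_q^{G'}f(n)\le_q^{G'}f(m)$. Apply the induction hypothesis to both premises at $f(m)$, and reapply the rule.

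For Imp, with new node $m$, choose a fresh $m'$ and redefine $f(m)=m'$. Add $n'\preccurlyeq_pm'$ to $G'$ and $x:pA@m'$ to $\Gamma'$, and put $x\sigma=x$. Condition 1 holds for the new edge by transitivity, or by reflexivity if $m=n$. Condition 2 holds by (W) and Ax. Apply the induction hypothesis and Imp.

For Cut, add $x:\bar pA@n'$ to $\Gamma'$ and put $x\sigma=x$. Since $n'\le^{G'}_{\bar p}f(n)$, Ax gives $x:\bar pA@f(n)$. Together with (W), this gives condition 2. Apply the induction hypothesis to both premises at $f(m)$, and reapply Cut. ∎

**Theorem 6** ([7]). *If $G;\Gamma\vdash t:pA@n$ and $t\to t'$, then $G;\Gamma\vdash t':pA@n$.*

*Proof.* Call a cut well typed if its left and right sides have types $+B@m$ and $-B@m$ for some $B$ and $m$. It suffices to show that root steps preserve well-typed cuts, and that $\eta$ preserves types. The outermost constructor of a term determines its last typing rule.

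* A pair against an injection reduces to a well-typed cut, by the premises of And and AndBar.
* For $\nu x.c$ against $u$, the term $u$ has exactly the type and node declared for $x$. Apply Lemma 5 to both sides of $c$, with $f$ the identity and $\sigma=[u/x]$.
* For $\lambda x.s:q(B\to_qC)@k$ against $\langle u,v\rangle$, there is a node $l$ with $k\le_q^Gl$, $u:qB@l$ and $v:\bar qC@l$. Apply Lemma 5 to the premise of Imp, with $f$ sending its new node to $l$ and fixing the others, and $\sigma=[u/x]$. This gives $s[u/x]:qC@l$, so the reduct is well typed.
* For an $\eta$-redex $\nu x.s\bullet x:qB@k$, the Ax premise for $x$ forces $q=+$ and $s:+B@m$ for some $m\le_+^Gk$. Lemma 5 removes the unused declaration of $x$ and gives $s:+B@k$. ∎

**Corollary 7** (cut elimination, [7]). *Every typed term reduces to a normal term of the same type in which every cut has a variable on one side.*

*Proof.* Theorems 1 and 6 give a normal form of the same type. A cut with a $\nu$-term on either side is a redex. So is a well-typed cut between two introduction forms. Hence every remaining cut has a variable on one side. ∎

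## References

1. F. Barbanera and S. Berardi. A symmetric lambda calculus for classical program extraction. *Information and Computation* 125 (1996), 103–117.
2. P. Battyányi and K. Nour. Strong normalization of $\lambda^{Sym}_{Prop}$- and $\bar\lambda\mu\tilde\mu^*$-calculi. *Logical Methods in Computer Science* 13(3:34), 2017. arXiv:1706.07246.
3. P.-L. Curien and H. Herbelin. The duality of computation. *ICFP*, 2000.
4. R. David and K. Nour. Arithmetical proofs of strong normalization results for symmetric λ-calculi. *Fundamenta Informaticae* 77, 2007. arXiv:0905.0762.
5. D. Dougherty, S. Ghilezan, P. Lescanne and S. Likavec. Strong normalization of the dual classical sequent calculus. *LPAR*, 2005, 169–183.
6. P. Downen, P. Johnson-Freyd and Z. M. Ariola. Abstracting models of strong normalization for classical calculi. *Journal of Logical and Algebraic Methods in Programming* 111, 2020.
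7. H. Eades III, A. Stump and R. McCleeary. Dualized simple type theory. *Logical Methods in Computer Science* 12(3:2), 2016. arXiv:1605.01083.
8. S. Lengrand and A. Miquel. Classical $F_\omega$, orthogonality and symmetric candidates. *Annals of Pure and Applied Logic* 153, 2008.
9. S. Negri. Proofs and countermodels in non-classical logics. *Logica Universalis* 8, 2014.
10. L. Pinto and T. Uustalu. Proof search and counter-model construction for bi-intuitionistic propositional logic with labelled sequents. *TABLEAUX*, 2009.
11. E. Polonovski. Strong normalization of $\bar\lambda\mu\tilde\mu$-calculus with explicit substitutions. *FoSSaCS*, 2004.
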